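\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The Efficiency of Coarse Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a first welfare theorem for \emph{coarse-utility equilibrium (CUE)},
in which each player commits to treating some intervals of her payoffs as
equivalent. In almost every smooth $n$-player game, a CUE outcome satisfies
the first-order conditions for Pareto efficiency whenever each player's
strategy is interior in at least $6n$ coordinates and she forgoes a gain that
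would come at the others' expense. For strong CUE, four coordinates suffice
for any number of players. With strictly concave payoffs these outcomes are
Pareto efficient, although only unilateral deviations are allowed. Conversely,
every core profile is a strong CUE outcome. In generic concave two-player
social dilemmas with at least twelve issues, the interior CUE outcomes are
exactly the interior points of the contract curve.
\end{abstract}

\noindent\textbf{Keywords}: Commitment, satisficing, indirect evolutionary
approach, Pareto efficiency, core, controllability.
\quad\textbf{JEL codes}: C72, C73, D61.

\section{Introduction}

A \emph{commitment device} lets a player change how she will behave in a game,
before it is played and in a way that others can see. A central question about
such devices, going back to \citet{schelling}, is whether they lead
self-interested players to efficient outcomes. Rich devices, such as
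conditional contracts or programs, give folk theorems: efficient outcomes are
equilibria, but so is every other individually rational outcome. Limited
devices, such as unilateral side payments, may fail to support efficiency at
all.

\citet{hhw}, henceforth HHW, introduced a very limited device. A player may
coarsen her preferences by declaring that all payoffs in some intervals are
equally good. She cannot reverse her material ranking of two outcomes, and
nothing that she promises is enforced. In a \emph{coarse-utility equilibrium}
(CUE), play is optimal given the coarse preferences, and no player gains
materially by coarsening differently. The main results of HHW concern two
players with one-dimensional strategies. They show that, under monotone
externalities, if neither player best replies, then each treats the other
better than a best reply would. This determines the direction in which coarse
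preferences move behavior, but leaves open how much of the surplus is realized.
We show that when players cooperate on sufficiently many issues, the generic
answer is all of it.

To fix ideas, suppose that two countries choose how much to abate each of $d$
pollutants. Country $i$ chooses $s_i\in[0,1]^d$ and obtains
\[
\sum_{m=1}^d\bigl(3s_{jm}-s_{jm}^2\bigr)-\sum_{m=1}^d\bigl(s_{im}+s_{im}^2\bigr),
\qquad j\neq i .
\]
Not abating is dominant, and total payoff is maximized at the level $1/2$.
Every common level between $0$ and $1/2$ is a CUE outcome. When $d=1$, such
inefficient outcomes survive small changes in the payoffs. When $d\geq12$, they
are an artifact of the functional form. After almost any small perturbation,
every inefficient interior CUE outcome disappears, and what remains is the
contract curve (Theorem~\ref{thm:dilemma} and Example~\ref{ex}).

Our main result, Theorem~\ref{thm:main}, covers any number $n$ of players and
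assumes no symmetry, monotonicity, or complementarity. Consider a CUE outcome
at which each player's strategy is interior in at least $6n$ coordinates, and
at which each player could gain, at the expense of all the others, by a small
change in these coordinates. In almost every game, such an outcome satisfies
the first-order conditions for maximizing a positively weighted sum of the
payoffs. If payoffs are concave, it is Pareto efficient. For the more demanding
notion of strong CUE, four interior coordinates suffice whatever the number of
players, and it is enough that no player best replies
(Theorem~\ref{thm:strong}). In the other direction, every core profile is a
strong CUE outcome (Proposition~\ref{prop:core}).

Two ideas drive the results. The first is that a player who cooperates must be
indifferent between her payoff and her \emph{temptation payoff}, the payoff
from best replying. She will therefore go along with any change that raises the
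former without raising the latter. Each potential deviator thus faces a Pareto
problem in which every temptation payoff except her own is constrained, and an
equilibrium must solve all $n$ problems at once. With many coordinates, a
generic game allows this only if all the problems have the same Lagrange
multipliers. Each temptation constraint is absent from one of the problems, so
all of their multipliers vanish.

The second idea is needed because CUE counts only those equilibria that can be
reached by a sequence of self-interested moves. It may seem that such moves can
only erode cooperation. However, the cost of an action generally depends on
what the other players do. By repeatedly pushing one opponent just below her
aspiration level, a deviator can lead her around small loops, in which every
move benefits the mover, and whose cumulative effect is that both become more
generous. We show that these loops generically give the deviator local control
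over both strategies, as long as the opponent is kept at her aspiration level.

After a discussion of earlier work, Section~\ref{sec:model} sets out the model.
Section~\ref{sec:results} contains the general theorems, and
Section~\ref{sec:monotone} applies them to games with monotone externalities.
Complete proofs are in the appendix.

\subsection{Related Literature}

The closest work belongs to the literature on observable preferences. The model
and both solution concepts are due to HHW, and we use their definitions with
$n$ players.\footnote{We number the results of HHW as in the arXiv version.}
Their Proposition~5 says that efficient profiles that are immune to Stackelberg
leadership are strong CUE outcomes. Our Proposition~\ref{prop:core} is the
$n$-player form of their argument, and our contribution is the converse
direction. \citet{dey} and \citet{tu} show that evolutionary stability of
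arbitrary observable preferences requires efficiency. They rely on the secret
handshake of \citet{robson}, in which mutants coordinate with other mutants.
Here only one player changes her preferences, and the other participants in the
improvement are incumbents. \citet{hss} show that some distortion of
preferences is beneficial in almost every game. We follow them in asking what
holds for a prevalent set of games.

A second body of work asks which institutions deliver efficiency.
\citet{dubey86} shows that interior Nash equilibria of smooth games are
generically inefficient, and our theorems are a counterpart to his.
\citet{tennenholtz} and \citet{kkls} prove folk theorems for conditional
commitments, and \citet{jw} show that side payments need not restore
efficiency. In the market games of \citet{dubey82}, as here, equilibria with
enough activity are efficient, but there a mechanism executes the trades.
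\citet{bw} show that interaction in many markets can enlarge the set of
sustainable outcomes of a repeated game. In our model, many issues eliminate
inefficient outcomes. The core that we use is a leader--follower version of the
$\gamma$-core \citep{ct,cm}.

Finally, our method draws on control theory. The principle that small loops
make all nearby states accessible, unless an integrability condition holds, is
due to \citet{cara}, \citet{rash} and \citet{chow}. \citet{zdd} use it to steer
a regularized learner in a finite game. Small cycles and cross derivatives also
underlie the analysis of potential games by \citet{ms} and \citet{ewerhart}. In
our setting every move must strictly improve a coarse utility, and the steering
may have to start at a singular point of the control system.

\section{Model}\label{sec:model}

\paragraph{Underlying Game}
A game $G=(S,\pi)$ has $n\geq2$ players. Player $i$ chooses
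$s_i\in S_i=[0,1]^d$, and we think of the coordinates as issues. Her material
payoff $\pi_i$ is infinitely differentiable on a neighborhood of
$S=\prod_iS_i$, and its Hessian with respect to $s_i$ is negative definite on
$S$. She therefore has a unique best reply $BR_i(s_{-i})$. Her \emph{temptation
payoff} is $B_i(s)=\pi_i(BR_i(s_{-i}),s_{-i})$. Write $\nabla_l$ for the
gradient with respect to $s_l$. By the envelope theorem, $B_i$ is continuously
differentiable, with
\begin{equation}\label{eq:env}
\nabla_iB_i=0,\qquad
\nabla_lB_i(s)=\nabla_l\pi_i\bigl(BR_i(s_{-i}),s_{-i}\bigr)\quad(l\neq i).
\end{equation}
We call $G$ \emph{(strictly) concave} if every $\pi_i$ is (strictly) concave in
the whole profile. We assume this only where stated.

Coordinate $m$ of player $i$ is \emph{free} at $s$ if $0<s_{im}<1$. Let
$F_i(s)\subseteq\R^d$ be the subspace spanned by her free coordinates. A
profile is \emph{interior} if all coordinates are free.

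\paragraph{Coarse-Utility Game}
A \emph{clustering} is a weakly increasing function $f_i:\R\to\R$. In the game
$G_f$, player $i$ maximizes $f_i\circ\pi_i$. An example is
$f_i^{\geq c}(x)=\min(x,c)$, which describes a player who satisfices
\citep{simon} with aspiration level $c$. Player $j$ is \emph{content} at $t$ if
$f_j(\pi_j(t))=f_j(B_j(t))$. The set $NE(G_f)$ of Nash equilibria consists of
the profiles at which all players are content. If $s\in NE(G_f)$, then $f_j$ is
constant on $[\pi_j(s),B_j(s)]$. Hence
\begin{equation}\label{eq:content}
\pi_j(t)\geq\pi_j(s)\ \text{ and }\ B_j(t)\leq B_j(s)
\quad\Longrightarrow\quad j\text{ is content at }t .
\end{equation}

\paragraph{Plausible Equilibria, CUE and Strong CUE}
An \emph{improvement path} in $G_f$ is a sequence of profiles $(s^k)_{k\geq0}$
such that $s_i^{k+1}\neq s_i^k$ implies
$f_i(\pi_i(s_i^{k+1},s_{-i}^k))>f_i(\pi_i(s^k))$. An equilibrium of $G_f$ is
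\emph{plausible} with respect to $s$ if it is the limit of an improvement path
that starts at $s$.

\begin{defn}[HHW]
Let $s\in NE(G_f)$. The pair $(f,s)$ is a \emph{CUE} if
$\pi_i(t)\leq\pi_i(s)$ for every player $i$, every clustering $f_i'$, and every
equilibrium $t$ of $G_{(f_i',f_{-i})}$ that is plausible with respect to $s$.
It is a \emph{strong CUE} if the inequality holds for all equilibria $t$ of
these games. We then call $s$ a \emph{(strong) CUE outcome}.
\end{defn}

Every strong CUE is a CUE. The paths that we construct are eventually constant
and have one mover at a time, so our results also hold if only such paths are
admitted.

\paragraph{Efficiency and Genericity}
A profile $s$ is \emph{first-order efficient} with weights
$\alpha\in\R^n_+\setminus\{0\}$ if
\[
\sum_j\alpha_j\nabla\pi_j(s)\cdot(t-s)\leq0\qquad\text{for all }t\in S .
\]
In a concave game, such a profile maximizes $\sum_j\alpha_j\pi_j$. It is then
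Pareto efficient if all weights are positive, or if the game is strictly
concave.

Given $G$, vectors $a_{jl}\in\R^d$, and $d\times d$ matrices $A_{jl}$, let
$\omega=(a,A)$ and let $G^\omega$ be the game with payoffs
\[
\pi_j^\omega(s)=\pi_j(s)+\sum_la_{jl}\cdot s_l+\sum_{l\neq j}s_j^{\top}A_{jl}\,s_l .
\]
The added terms are affine in $s_j$, so $G^\omega$ satisfies our assumptions.

\begin{defn}
A statement holds \emph{in almost every game} if, for every game $G$, it holds
in $G^\omega$ for Lebesgue-almost every $\omega$.
\end{defn}

The exceptional set does not depend on the profile or on the clusterings. In
particular, every game can be approximated, together with all of its
derivatives, by games in which the statement holds.

\section{Results}\label{sec-results}\label{sec:results}

Every Nash equilibrium and every two-player Stackelberg equilibrium is a CUE
outcome (HHW, Propositions 3 and 6), and these are typically inefficient. As in
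Theorem~1 of HHW, we therefore consider outcomes at which no player best
replies. We begin with strong CUE, where the first of our two ideas suffices.

\subsection{Efficiency of Strong CUE Outcomes}

\begin{thm}\label{thm:strong}
The following holds in almost every game. Let $s$ be a strong CUE outcome at
which no player best replies and each player has at least four free
coordinates. Then $s$ is first-order efficient. In particular, if the game is
strictly concave, then $s$ is Pareto efficient.
\end{thm}

\begin{proof}{[Sketch]}
Let player $i$ deviate to a constant clustering. By \eqref{eq:content}, no
profile can raise all payoffs and lower the temptation payoffs of her
opponents. Hence $s$ satisfies the first-order conditions of a Lagrangian
$\sum_j\alpha_j\pi_j-\sum_j\beta_jB_j$ with $\beta_i=0$. Asking one profile to
satisfy the conditions of two non-proportional Lagrangians gives more equations
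than unknowns. So the $n$ Lagrangians are proportional, and $\beta=0$.
Appendix~\ref{app:strong} gives the proof.
\end{proof}

\subsection{Efficiency of CUE Outcomes}

For CUE we use a condition which says that each player is refraining from
something that would hurt the others.

\begin{defn}
A vector $\sigma_i\in F_i(s)$ is a \emph{selfish direction} for player $i$ at
$s$ if
\[
\nabla_i\pi_i(s)\cdot\sigma_i>0,\qquad
\nabla_i\pi_j(s)\cdot\sigma_i<0,\qquad
\nabla_iB_j(s)\cdot\sigma_i<0\qquad\text{for all }j\neq i .
\]
\end{defn}

A player with a selfish direction is not best replying.
Section~\ref{sec:monotone} shows that selfish directions exist automatically in
two broad classes of games.

\begin{thm}\label{thm:main}
The following holds in almost every game. Let $s$ be a CUE outcome at which
each player has a selfish direction and at least $6n$ free coordinates. Then
$s$ is first-order efficient with strictly positive weights. In particular, if
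the game is concave, then $s$ is Pareto efficient.
\end{thm}

\begin{proof}{[Sketch]}
Call a player sensitive if her clustering distinguishes her equilibrium payoff
from every lower payoff. Small selfish deviations must be deterred, so at least
two players are sensitive. Fix a deviator $i$ and a sensitive opponent $l$.
Whenever $i$ pushes $l$'s payoff slightly below its equilibrium level, every
strategy that restores this level is an improvement for $l$. Alternating such
moves, the pair can approximately follow any curve along which $l$'s payoff is
constant and neither player's motion affects her own payoff. In almost every
game, such curves connect any two nearby points of $l$'s level set, outside a
singular set that is too thin to separate them. Player $i$ can therefore
realize any local improvement that the pair could achieve while keeping
everyone content. This gives a Lagrange condition for each pair $(i,l)$, and a
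dimension count shows that all these conditions have the same multipliers.
Appendices~\ref{app:steer} and~\ref{app:main} give the proof.
\end{proof}

\begin{rem}
The conclusion covers all $d$ issues, including those on which the players are
at a corner. If two players interact on a thousand issues, then partial
cooperation by each on any twelve of them implies efficiency on all. The
theorem also places no restriction on the clusterings, which may be
discontinuous.
\end{rem}

\subsection{The Core and CUE Outcomes}

Say that player $i$ \emph{blocks} $s$ through $t$ if $\pi_i(t)>\pi_i(s)$ and
every other player $j$ either has $\pi_j(t)\geq\pi_j(s)$ or best replies at
$t$. Thus $i$ leads a coalition whose members are no worse off, while the
outsiders best reply. The \emph{core} is the set of profiles that no player
blocks. Core profiles are Pareto efficient, and the next observation is a
second welfare theorem for them.

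\begin{prop}\label{prop:core}
Let $f_j=f_j^{\geq\pi_j(s)}$ for all $j$. Then $(f,s)$ is a strong CUE iff $s$
is in the core.
\end{prop}

\begin{proof}
Under $f_j$, player $j$ is content at $t$ iff $\pi_j(t)\geq\pi_j(s)$ or she
best replies at $t$. So $s\in NE(G_f)$, and if a deviator $i$ gains in an
equilibrium $t$, then she blocks $s$ through $t$. Conversely, if $i$ blocks $s$
through $t$, then $t$ is an equilibrium after she deviates to a constant
clustering.
\end{proof}

\section{CUE in Games with Monotone Externalities}\label{sec:monotone}

A game has \emph{positive externalities} if
$\partial\pi_j/\partial s_{im}>0$ on $S$ for all $j\neq i$ and all $m$. By
\eqref{eq:env}, we then also have $\partial B_j/\partial s_{im}>0$. Negative
externalities reduce to this case by reversing the coordinates.

\subsection{Social Dilemmas}

A \emph{social dilemma} is a game with positive externalities in which
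$\partial\pi_i/\partial s_{im}<0$ on $S$ for all $i$ and $m$. Each player's
best reply is then $0$. Write $\mathbf 0$ and $\mathbf 1$ for the profiles in
which all coordinates equal $0$ and $1$. A profile $s$ is \emph{individually
rational} if $\pi_i(s)\geq\pi_i(\mathbf 0)$ for all $i$.

\begin{thm}\label{thm:dilemma}
The following holds in almost every game that is a concave social dilemma. Let
$s$ be a profile at which each player has at least $6n$ free coordinates.
\begin{enumerate}
\item If $s$ is a CUE outcome, then it is Pareto efficient and individually
rational.
\item If $n=2$, then the following are equivalent: $s$ is a CUE outcome; $s$ is
a strong CUE outcome; $s$ is Pareto efficient and individually rational.
\end{enumerate}
Moreover, every concave social dilemma with
$\pi_i(\mathbf 1)\leq\pi_i(\mathbf 0)$ for all $i$ has a Pareto-efficient
strong CUE outcome.
\end{thm}

\begin{proof}{[Sketch]}
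Lowering any free coordinate is a selfish direction, so Theorem~\ref{thm:main}
applies. With two players, efficient and individually rational profiles are in
the core. Existence follows from Proposition~\ref{prop:core} and a theorem of
\citet{scarf}. Appendix~\ref{app:dilemma} gives the proof.
\end{proof}

The next example shows that our theorems are not vacuous, and that they need
both genericity and more than one dimension.

\begin{example}\label{ex}
For $x\in[0,1]^d$, let $g(x)=\sum_m(3x_m-x_m^2)$ and $h(x)=\sum_m(x_m+x_m^2)$,
and set
\[
\pi_i(s)=\frac1{n-1}\sum_{j\neq i}g(s_j)-h(s_i).
\]
This is a strictly concave social dilemma, and so is $G^\omega$ for all small
$\omega$.

\emph{(a) Interior strong CUE outcomes exist for all small $\omega$.} At
$\omega=0$, total payoff is maximized only when all coordinates equal $1/2$,
which gives each player $d/2$. If the outsiders play $0$, a coalition of size
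$k<n$ obtains at most $\max(\frac{k-1}{n-1}g-h)<d/2$ per member. These strict
inequalities persist for small $\omega$. Hence the maximizer of total payoff
remains interior and in the core.

\emph{(b) Genericity is needed, for every $d$.} Let $n=2$ and $\omega=0$. Let
all coordinates of $s$ equal $y\in(0,1/2)$, so that $s$ is inefficient. Let
each player $j$ cluster together the payoffs in $[\pi_j(s),B_j(s)]$ and no
others. Consider an equilibrium $t$ after a deviation by player 1. If $t_2=0$,
then $\pi_1(t)\leq0<\pi_1(s)$. Otherwise $B_2(t)\leq B_2(s)$ and
$\pi_2(t)\geq\pi_2(s)$, which give $g(t_1)\leq g(s_1)$ and $h(t_2)\leq h(s_2)$.
Under either constraint, $g-h$ is maximized at $(y,\dots,y)$. Indeed, this
point maximizes the concave functions $g-h-\lambda g$ and $g-h-\lambda'h$ for
$\lambda=\frac{2-4y}{3-2y}\in(0,1)$ and $\lambda'=\frac{2-4y}{1+2y}>0$. So
total payoff is no higher at $t$ than at $s$, and $\pi_1(t)\leq\pi_1(s)$. By
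symmetry, $s$ is a strong CUE outcome.

\emph{(c) One dimension is not enough.} Let $n=2$ and $d=1$, and define $s$ and
the clusterings as in (b), now for a small $\omega$. The case $t_2=0$ is
unchanged, since $\pi_1^\omega(\mathbf 0)<\pi_1^\omega(s)$. In the other case,
the two inequalities give $t_1\leq y$ and $t_2\leq y$, and total payoff is
increasing on $[0,y]^2$. So $s$ is an inefficient strong CUE outcome on an open
set of parameters.
\end{example}

\subsection{Two-Player Games}

Our last result has the hypotheses of Theorem~1 of HHW, together with a
complementarity condition among a player's own coordinates that is vacuous when
$d=1$. With many issues, their conclusion that each player treats the other
favorably strengthens to efficiency.

\begin{prop}\label{prop:two}
Let $n=2$ and $d\geq12$. The following holds in almost every game that has
positive externalities and in which each $\pi_i$ is supermodular in $s_i$.
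Every interior CUE outcome at which neither player best replies is first-order
efficient with strictly positive weights.
\end{prop}

The proof, in Appendix~\ref{app:two}, adapts an argument of HHW to show that
both players have selfish directions.

\section{Conclusion}

With one issue, coarse preferences can support many inefficient levels of
cooperation. With many issues, generically, cooperation that is stable against
unilateral changes of clustering must be efficient. This requires no contracts
and no joint deviations, because a player who is indifferent enough to
cooperate is also indifferent enough to take part in someone else's
improvement.

The results have limits. They do not explain how cooperation starts, since Nash
equilibria remain CUE outcomes. They assume that clusterings are perfectly
observed. The paths behind Theorem~\ref{thm:main} may be long, particularly in
games that are close to additively separable. Finally, we do not know the
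smallest number of free coordinates for which the theorems hold, or how far the
assumption of selfish directions can be weakened.

\appendix
\section*{Appendix}
\section{Proofs}

\subsection{Notation and Standard Tools}

Given a profile $s$, write $v_j=\pi_j(s)$, $\bar v_j=B_j(s)$, $F_l=F_l(s)$ and
$d_l=\dim F_l$. Let $K_l$ be the cone of feasible directions at $s_l$. It
consists of the $\xi_l\in\R^d$ with $\xi_{lm}\geq0$ when $s_{lm}=0$ and
$\xi_{lm}\leq0$ when $s_{lm}=1$.

For $R=(\alpha,\beta)\in\R^{2n}$, let
\[
L_R=\sum_j\alpha_j\pi_j-\sum_j\beta_jB_j .
\]
We say that $R$ \emph{holds in block $l$} if $\nabla_lL_R(s)$ is orthogonal to
$F_l$. This is the case whenever $\nabla_lL_R(s)\cdot\xi_l\leq0$ on $K_l$.
Since $\nabla_lB_l=0$, the property depends only on the vector
$P_lR\in\R^{2n-1}$ obtained by deleting $\beta_l$, and we apply the same term
to $P_lR$. Let $e_l\in\R^{2n}$ have $\beta_l=1$ and all other entries zero.

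We use three standard facts.
\begin{itemize}
\item \emph{Motzkin's theorem.} Let $K$ be a polyhedral cone. Suppose that no
$\xi\in K$ satisfies $p_0\cdot\xi=0$ and $p_k\cdot\xi>0$ for $k=1,\dots,r$.
Then there are $\lambda_0\in\R$ and a nonzero
$(\lambda_1,\dots,\lambda_r)\geq0$ such that
$\sum_{k=0}^r\lambda_kp_k\cdot\xi\leq0$ on $K$. We allow $p_0=0$.
\item \emph{Dimension.} A semialgebraic set of dimension $q$ is a finite union
of manifolds of dimension at most $q$. The union of a $q$-dimensional
semialgebraic family of $r$-dimensional subspaces has dimension at most $q+r$
\citep{bcr}. A locally Lipschitz map into $\R^p$ sends any subset of a manifold
of dimension less than $p$ to a null set.
\item \emph{The Chow--Rashevskii theorem.} Let $\mathcal D$ be a smooth
subbundle of the tangent bundle of a connected manifold. Suppose that its
sections and their Lie brackets span every tangent space. Then any two points
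are joined by a concatenation of finitely many integral curves of smooth
sections of $\mathcal D$.
\end{itemize}

\subsection{Two Properties of Generic Games}

A \emph{face} of $S$ is specified by saying which coordinates equal $0$, which
equal $1$, and which are free. There are finitely many faces, and each
determines the numbers $d_l$.

\begin{lem}\label{lem:count}
Fix a face. Let $\mathcal E$ be a semialgebraic family, of dimension at most
$q$, of tuples $(E_1,\dots,E_n)$, where $E_l$ is an $r_l$-dimensional subspace
of $\R^{2n-1}$. Suppose that
\begin{equation}\label{eq:count}
\sum_ld_l(r_l-1)>q .
\end{equation}
Then, in almost every game, there is no profile in the face at which no player
best replies and at which, for some tuple in $\mathcal E$ and all $l$, every
vector of $E_l$ holds in block $l$.
\end{lem}

\begin{proof}
Let $J$ list the vectors $\nabla_l\pi_j^\omega(s)$ for all $j,l$, and the
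vectors $\nabla_lB_j^\omega(s)$ for $l\neq j$. It has $u=nd(2n-1)$ entries.
For a fixed tuple, the condition in the lemma amounts to $\sum_ld_lr_l$
independent linear equations in $J$. So the values of $J$ that satisfy it for
some tuple form a semialgebraic set $V$ with $\dim V\leq u-\sum_ld_lr_l+q$.

Let $p$ be the number of entries of $\omega$. Suppose that no player best
replies at $s$ in $G^\omega$, and let $b_j$ be $j$'s best reply. For each $j$,
choose a coordinate $m_j$ in which $s_j$ and $b_j$ differ. There are finitely
many possible choices, so fix one. Let $\hat A$ list the entries of the
matrices $A_{jl}$ outside row $m_j$. It has $p-u$ entries. We claim that
$\omega$ is a locally Lipschitz function of $(s,J,\hat A)$.

First, $s$ and $J$ determine
\[
w_j:=\nabla_j\pi_j^\omega(s)-\nabla_j\pi_j(s)=a_{jj}+\sum_{l\neq j}A_{jl}s_l .
\]
Next, $b_j$ maximizes $\pi_j(y,s_{-j})+w_j\cdot y$ over $y\in S_j$. By strong
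concavity in $y$, it is a Lipschitz function of $(s_{-j},w_j)$. By
\eqref{eq:env}, for $l\neq j$,
\begin{align*}
\nabla_l\pi_j^\omega(s)&=\nabla_l\pi_j(s)+a_{jl}+A_{jl}^\top s_j,\\
\nabla_lB_j^\omega(s)&=\nabla_l\pi_j(b_j,s_{-j})+a_{jl}+A_{jl}^\top b_j .
\end{align*}
Subtracting determines $A_{jl}^\top(s_j-b_j)$. Since $(s_j-b_j)_{m_j}\neq0$, we
can solve for row $m_j$ of $A_{jl}$. The first equation then gives $a_{jl}$,
and $w_j$ gives $a_{jj}$. Each step is locally Lipschitz, which proves the
claim.

The exceptional parameters thus lie in finitely many locally Lipschitz images
of subsets of $\text{face}\times V\times\R^{p-u}$. By \eqref{eq:count}, this
set has dimension at most $p+q-\sum_ld_l(r_l-1)<p$.
\end{proof}

We apply Lemma~\ref{lem:count} to finitely many families only, so we may assume
that all of its conclusions hold at once. Write $\nabla^2_{il}$ for the
$d\times d$ matrix of cross derivatives with respect to $s_i$ and $s_l$.

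\begin{lem}\label{lem:rank}
If $d\geq n+6$, then in almost every game
\begin{equation}\label{eq:rank}
\operatorname{rank}\bigl(\lambda\nabla^2_{il}\pi_i(s)+\mu\nabla^2_{il}\pi_l(s)\bigr)\geq4
\qquad\text{for all }i\neq l,\ s\in S,\ (\lambda,\mu)\neq0 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{eq:rank} fails in $G^\omega$. Exchanging $i$ and $l$ if
necessary and rescaling, we may take $\lambda=1$. Then
\[
A_{il}=X-\nabla^2_{il}\pi_i(s)-\mu\bigl(\nabla^2_{il}\pi_l(s)+A_{li}^\top\bigr)
\]
for some $X$ of rank at most $3$. Such matrices form a set of dimension $6d-9$.
So the $d^2$ entries of $A_{il}$ are a smooth function of the other entries of
$\omega$ and of $(X,s,\mu)$. The latter ranges over a set of dimension
$6d-9+nd+1<d^2$. Hence the exceptional parameters form a null set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong} (Strong CUE)}\label{app:strong}

Let $(f,s)$ be a strong CUE as in the theorem, and fix a player $i$. Suppose
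that some $\xi\in\prod_lK_l$ satisfies $\nabla\pi_j(s)\cdot\xi>0$ for all $j$
and $\nabla B_k(s)\cdot\xi<0$ for all $k\neq i$. By \eqref{eq:content}, for
small $\varepsilon>0$ the profile $s+\varepsilon\xi$ is an equilibrium after
$i$ deviates to a constant clustering. She gains in it, a contradiction. By
Motzkin's theorem, there is a nonzero $R^i=(\alpha^i,\beta^i)\geq0$ with
$\beta^i_i=0$ such that $\nabla L_{R^i}(s)\cdot\xi\leq0$ on $\prod_lK_l$. In
particular, $R^i$ holds in every block.

If the vectors $R^i$ are all proportional, then $\beta^1=0$, and $s$ is
first-order efficient with weights $\alpha^1$. Otherwise two of them span a
plane $E$, all of whose vectors hold in every block. We show that this does not
occur in almost every game.

Let $z\leq2$ be the number of players $l$ with $e_l\in E$, and put $E_l=P_lE$.
Then $r_l=1$ for these $z$ players and $r_l=2$ for the others. The left side of
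\eqref{eq:count} is therefore at least $4(n-z)$. The planes in $\R^{2n}$ that
contain $z$ given independent vectors form a family of dimension
$(2-z)(2n-2)$. Since $4(n-z)>(2-z)(2n-2)$ unless $n=z=2$,
Lemma~\ref{lem:count} excludes every other case.

Let $n=z=2$. Changing only $s_2$ leaves $B_2$ unchanged. So, by
\eqref{eq:content} and a deviation of player 1, no direction in $F_2$ has a
positive derivative for both payoffs. By Motzkin's theorem, some nonzero
$R=(\alpha,0)$ holds in block 2. Take $E_1$ to be spanned by $P_1e_2$, and
$E_2$ by $P_2e_1$ and $P_2R$. These tuples form a one-dimensional family, and
the left side of \eqref{eq:count} is $d_2\geq4$. Lemma~\ref{lem:count} excludes
this case too. \qed

\subsection{Steering a Sensitive Opponent}\label{app:steer}

In this subsection, $(f,s)$ is a CUE at which each player $i$ has a selfish
direction $\sigma_i$. Player $l$ is \emph{sensitive} if $f_l(x)<f_l(v_l)$ for
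all $x<v_l$. For such a player, any move that takes her payoff from below $v_l$
to $v_l$ strictly increases her coarse utility.

\begin{lem}\label{lem:sensitive}
At least two players are sensitive.
\end{lem}

\begin{proof}
Otherwise there is a player $i$ none of whose opponents is sensitive. Then, for
some $\eta>0$, each $f_k$ with $k\neq i$ is constant on $[v_k-\eta,\bar v_k]$.
Let $t=(s_i+\varepsilon\sigma_i,s_{-i})$. For small $\varepsilon>0$ we have
$\pi_i(t)>v_i$ and $v_k-\eta<\pi_k(t)\leq B_k(t)<\bar v_k$ for $k\neq i$. After
$i$ deviates to $f_i^{\geq\pi_i(t)}$, the profile $t$ is an equilibrium that is
reached in one improving move. This contradicts the definition of a CUE.
\end{proof}

\begin{lem}\label{lem:steer}
Assume \eqref{eq:rank}. Let $l$ be sensitive and let $i\neq l$. There is no
direction $\xi\in K_i\times K_l$, extended by zero for the other players, such
that
\begin{equation}\label{eq:xi}
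\nabla\pi_l(s)\cdot\xi=0,\qquad
\nabla\pi_j(s)\cdot\xi>0\ \ (j\neq l),\qquad
\nabla B_k(s)\cdot\xi<0\ \ (k\neq i).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\xi$ exists, and relabel so that $i=1$ and $l=2$. The other
players stay at $s$ throughout, so we regard profiles as points
$x=(x_1,x_2)\in\R^{2d}$. Put $H_j=\nabla^2_{12}\pi_j$. We construct a deviation
of player 1 and a finite improvement path to an equilibrium in which she gains.

\emph{Step 1: The level set of player 2.} Since $\sigma_2\in F_2$, the
derivative of $\pi_2$ in some free coordinate of player 2 is nonzero at $s$.
Near $s$, the set $\{\pi_2=v_2\}$ is therefore a smooth graph over the other
$2d-1$ coordinates. Write its points as $\phi(z)$, where $z\in\R^{2d-1}$ is the
displacement from $s$ in these coordinates. Let $Q$ be the open convex cone of
displacements that move every non-free coordinate strictly inward. Choose an
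open ball $O_0$ around $0$ so small that $\Sigma=\phi(Q\cap O_0)$ lies in the
interior of $S_1\times S_2$, and $\nabla_1\pi_1$ and $\nabla_2\pi_2$ do not
vanish on $\Sigma$.

The direction $\xi$ is tangent to the graph, so $\xi=D\phi(0)z^*$ for some
$z^*$ in the closure of $Q$. The inequalities in \eqref{eq:xi} are strict, so
after a small change in $\xi$ we may assume that $z^*\in Q$.

\emph{Step 2: The singular set is thin.} Call $x\in\Sigma$ \emph{regular} if
$\nabla_1\pi_1(x)$ and $\nabla_1\pi_2(x)$ are linearly independent. The set $Z$
of other points is closed in $\Sigma$. It is contained in the projection of the
zero set of
\[
(x,\lambda)\longmapsto\nabla_1\pi_2(x)+\lambda\nabla_1\pi_1(x).
\]
The derivative of this map with respect to $x_2$ is $H_2+\lambda H_1$, which
has rank at least $4$. So the zero set is locally contained in a manifold of
dimension $2d+1-4$. Hence $\phi^{-1}(Z)\subseteq\R^{2d-1}$ has
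$(2d-2)$-dimensional Hausdorff measure zero.

It follows that, for every convex open $O\subseteq Q\cap O_0$, the regular
points of $\phi(O)$ form an open, dense and connected subset of it. To see
connectedness, take $z\in O\setminus\phi^{-1}(Z)$. Almost every ray from $z$
misses $\phi^{-1}(Z)$. So any two such points are joined to a common third
point by segments in $O\setminus\phi^{-1}(Z)$.

\emph{Step 3: The target and the deviation.} Take $\varepsilon>0$ small. By
\eqref{eq:xi}, for every $\hat z$ close enough to $\varepsilon z^*$, the
function $\pi_1\circ\phi$ increases along the segment $[0,\hat z]$, and
$t=\phi(\hat z)$ satisfies
\[
\pi_j(t)>v_j\ \ (j\neq2),\qquad \pi_2(t)=v_2,\qquad B_k(t)<\bar v_k\ \ (k\neq1).
\]
By Step 2, we can choose $\hat z$ so that $t$ is regular. Player 1 can then
raise both $\pi_1$ and $\pi_2$ by an arbitrarily small move from $t$. So there
are $t'=(t_1',t_2)\in S_1\times S_2$ and a number $c>\pi_1(t)>v_1$ with
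\begin{equation}\label{eq:final}
\pi_1(t')>c,\qquad \pi_k(t')>v_k\ \text{ and }\ B_k(t')<\bar v_k\quad(k\neq1).
\end{equation}
Let player 1 deviate to $f_1^{\geq c}$. As long as her payoff is below $c$,
every move that raises it also raises her coarse utility.

Let $O_1\subseteq O_0$ be a convex open neighborhood of $[0,\hat z]$ on which
$\pi_1\circ\phi<c$. Let $W$ be the set of regular points of $\phi(O_1\cap Q)$.
By Step 2, $W$ is a connected manifold of dimension $2d-1$. It contains $t$,
and $\pi_1<c$ on $W$.

\emph{Step 4: Entering $W$.} Consider the points $y\in\phi(O_1\cap Q)$ with
\[
\pi_1(y_1,s_2)>v_1\qquad\text{and}\qquad\pi_2(y_1,s_2)<v_2 .
\]
They form a relatively open set, and this set is nonempty. Indeed, let
$\hat\sigma\in\R^{2d-1}$ be the displacement that moves player 1 by $\sigma_1$
and is otherwise zero. Since $\sigma_1\in F_1$, we have
$\hat\sigma+\eta z^*\in Q$ for all $\eta>0$. The point
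$\phi(\tau(\hat\sigma+\eta z^*))$ qualifies if we take first $\eta>0$ and then
$\tau>0$ small. By density, the set contains a point $y^0\in W$. Starting at
$s$, player 1 moves to $y_1^0$, and then player 2 moves to $y_2^0$. Both moves
are improvements, the second because player 2 is sensitive.

\emph{Step 5: Controllability.} For $x\in W$, let
\[
\mathcal D_x=\bigl\{(u,w)\in\R^d\times\R^d:\
\nabla_1\pi_1(x)\cdot u=\nabla_1\pi_2(x)\cdot u=\nabla_2\pi_2(x)\cdot w=0\bigr\}.
\]
By regularity, $\mathcal D$ is a smooth subbundle of the tangent bundle of $W$,
of codimension $2$. It is the common kernel there of the one-forms
$\theta_1=\nabla_1\pi_1\cdot dx_1$ and $\theta_2=\nabla_2\pi_2\cdot dx_2$.

Suppose that the sections of $\mathcal D$ and their brackets fail to span the
tangent space at $x$. Then $\lambda\theta_1+\mu\theta_2$ annihilates all of
these brackets at $x$, for some $(\lambda,\mu)\neq0$. For sections $X,Y$ we
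have $\theta_j([X,Y])=-d\theta_j(X,Y)$. Moreover,
\[
d\theta_1\bigl((u,0),(0,w)\bigr)=-u^\top H_1w,\qquad
d\theta_2\bigl((u,0),(0,w)\bigr)=u^\top H_2w .
\]
So $u^\top(\lambda H_1-\mu H_2)w=0$ for all $u$ in a subspace of codimension
$2$ and all $w$ in a subspace of codimension $1$. The matrix then has rank at
most $3$, contrary to \eqref{eq:rank}. By the Chow--Rashevskii theorem, $y^0$
is joined to $t$ within $W$ by finitely many integral curves of smooth sections
of $\mathcal D$.

\emph{Step 6: Following the curves by improving moves.} Let $X=(u,w)$ be one of
these sections. Let $x$ range over a compact subset of $W$, and let $\delta>0$
be small. The following estimates are uniform in $x$.

Replacing $x_1$ by $x_1+\delta u(x)$ changes $\pi_1$ and $\pi_2$ by
$O(\delta^2)$. Their gradients in $x_1$ are independent, so the implicit
function theorem gives $y_1=x_1+\delta u(x)+O(\delta^2)$ with
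\[
\pi_1(y_1,x_2)=\pi_1(x)+\delta^2,\qquad \pi_2(y_1,x_2)=v_2-\delta^2 .
\]
Similarly, $\pi_2(y_1,x_2+\delta w(x))=v_2+O(\delta^2)$ and
$\nabla_2\pi_2\neq0$. So there is $y_2=x_2+\delta w(x)+O(\delta^2)$ with
$\pi_2(y_1,y_2)=v_2$. The move to $y_1$ is an improvement for player 1, because
$\pi_1(x)<c$. The move to $y_2$ is an improvement for player 2, because she is
sensitive. The new profile $y$ lies in $W$ and satisfies
\[
y=x+\delta X(x)+O(\delta^2).
\]
This is an Euler step for $X$. Apply such steps along each of the finitely many
curves in turn. By the usual Gr\"onwall estimate, for small $\delta$ the
iterates stay within $O(\delta)$ of the curves, and hence in a fixed compact
subset of $W$. So finite improvement paths from $s$ reach points $y\in W$
arbitrarily close to $t$.

\emph{Step 7: The last move.} Choose such a $y$ so close to $t$ that
$(t_1',y_2)$ satisfies the inequalities in \eqref{eq:final}. Player 1 moves to
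$t_1'$, which raises her payoff from below $c$ to above $c$. She is now
content, and by \eqref{eq:content} so is every other player. We have reached a
plausible equilibrium in which player 1 obtains more than $v_1$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (CUE)}\label{app:main}

The theorem is vacuous unless $d\geq6n$. So $d\geq n+6$, and we may assume
\eqref{eq:rank}. Let $(f,s)$ be a CUE as in the theorem. No player best replies
at $s$, so Lemma~\ref{lem:count} is available.

Let $l$ be sensitive and $i\neq l$. By Lemma~\ref{lem:steer} and Motzkin's
theorem, there is a nonzero $R^{il}=(\alpha,\beta)$, with $\beta_i=0$ and
$\alpha_j\geq0$ for $j\neq l$, such that
\begin{equation}\label{eq:pair}
\nabla L_{R^{il}}(s)\cdot\xi\leq0\qquad\text{for all }\xi\in K_i\times K_l .
\end{equation}
In particular, $R^{il}$ holds in blocks $i$ and $l$. We have $P_iR^{il}\neq0$
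because $\beta_i=0$. We also have $P_lR^{il}\neq0$. Otherwise $e_l$ would hold
in block $i$, which contradicts $\nabla_iB_l(s)\cdot\sigma_i<0$.

\emph{Step 1: One sensitive player.} Fix a sensitive $l$. Let $E_l$ be the span
of the vectors $P_lR^{il}$ for $i\neq l$, and let $r=\dim E_l$. For $i\neq l$,
let $E_i$ be the line spanned by $P_iR^{il}$. Such a tuple is determined by an
$r$-dimensional subspace $E_l$ of $\R^{2n-1}$ and by $n-1$ lines in the
$(r+1)$-dimensional space $P_l^{-1}E_l$. So these tuples lie in a semialgebraic
family of dimension at most
\[
r(2n-1-r)+(n-1)r<3nr .
\]
If $r\geq2$, the left side of \eqref{eq:count} is
$d_l(r-1)\geq6n(r-1)\geq3nr$. Hence $r=1$ by Lemma~\ref{lem:count}.

The vectors $P_lR^{il}$ are therefore nonzero multiples of one another. For
each $k\neq l$, the entry $\beta_k$ vanishes in $R^{kl}$, and so in all of
them. We can thus write
\[
R^{il}=\lambda_i\bigl[(\alpha^l,0)+\gamma_i^le_l\bigr]\qquad(i\neq l),
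\]
where $\lambda_i\neq0$, $\gamma^l_i\in\R$, $\alpha^l\neq0$, and
$\alpha^l_j\geq0$ for $j\neq l$. With $\gamma_l^l=0$, the vector
$T_i^l=(\alpha^l,0)+\gamma_i^le_l$ holds in block $i$, for every $i$.

\emph{Step 2: Two sensitive players.} By Lemma~\ref{lem:sensitive}, there is a
sensitive $l'\neq l$, and Step 1 applies to her as well. Now let $E_i$ be the
span of the nonzero vectors $P_iT_i^l$ and $P_iT_i^{l'}$. These tuples depend
on at most $2(2n-1)<6n$ parameters. If some $E_i$ had dimension $2$, the left
side of \eqref{eq:count} would be at least $6n$. So by Lemma~\ref{lem:count},
$P_iT_i^l$ and $P_iT_i^{l'}$ are proportional for every $i$. For $i\neq l$, the
entry $\beta_l$ equals $\gamma_i^l$ in the first vector and $0$ in the second.
Hence $\gamma_i^l=0$ for all $i$. Writing $\alpha=\alpha^l$, we conclude that
$R^{il}=\lambda_i(\alpha,0)$ and that $(\alpha,0)$ holds in every block.

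\emph{Step 3: Signs.} Evaluating the condition in block $i$ on $\sigma_i$ gives
\[
\alpha_i\,\nabla_i\pi_i(s)\cdot\sigma_i
=\sum_{j\neq i}\alpha_j\,\bigl|\nabla_i\pi_j(s)\cdot\sigma_i\bigr| .
\]
Taking $i=l$ shows that $\alpha_l\geq0$, so $\alpha\geq0$. If some
$\alpha_i$ were zero, the same equation would give $\alpha=0$. So all weights
are positive. The entries $\lambda_i\alpha_j$ of $R^{il}$ are nonnegative for
$j\neq l$, and hence $\lambda_i>0$. Now \eqref{eq:pair} gives
$\sum_j\alpha_j\nabla_i\pi_j(s)\cdot\xi_i\leq0$ for every player $i$ and every
$\xi_i\in K_i$. Thus $s$ is first-order efficient with weights $\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:dilemma} (Social Dilemmas)}\label{app:dilemma}

\emph{Part 1.} Lowering a free coordinate is a selfish direction, so $s$ is
Pareto efficient by Theorem~\ref{thm:main}. For individual rationality, let
player $i$ deviate to the identity clustering and move to $0$, which is an
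improvement. As long as some player is not content, let her move to her best
reply $0$. This is an improvement for her, and she remains content from then
on. After at most $n$ moves we reach a plausible equilibrium in which $i$
obtains at least $\pi_i(\mathbf 0)$. Hence $\pi_i(s)\geq\pi_i(\mathbf 0)$.

\emph{Part 2.} Every strong CUE outcome is a CUE outcome. By Part 1 and
Proposition~\ref{prop:core}, it remains to show that an efficient and
individually rational $s$ is in the core. Suppose that $i$ blocks $s$ through
$t$, and let $j$ be her opponent. If $\pi_j(t)\geq\pi_j(s)$, then $s$ is
inefficient. Otherwise $t_j=0$, and
$\pi_i(t)\leq\pi_i(\mathbf 0)\leq\pi_i(s)$. Both cases are contradictions.

\emph{Existence.} \citet{scarf} proves the following for games with compact
convex strategy sets and continuous quasi-concave payoffs. There is a profile
$s$ such that no coalition has a joint strategy that gives each of its members
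strictly more than $s$ does against every strategy of the other players.
Singleton coalitions show that $\pi_i(s)\geq\pi_i(\mathbf 0)$ for all $i$.

Suppose that $i$ blocks this $s$ through $t$, and let
$C=\{i\}\cup\{j:t_j\neq0\}$. Every member of $C$ is weakly better off at $t$,
and $i$ is strictly better off. Since
$\pi_i(t)>\pi_i(\mathbf 0)\geq\pi_i(\mathbf 1)$, some coordinate of $t_i$ is
below $1$. Raising it slightly makes every member of $C$ strictly better off
than at $s$. The players outside $C$ play $0$, which is the worst case for $C$.
This contradicts the choice of $s$. So $s$ is in the core, and
Proposition~\ref{prop:core} applies. \qed

\subsection{Proof of Proposition \ref{prop:two} (Two-Player Games)}\label{app:two}

Let $(f,s)$ be a CUE as in the proposition. By Theorem~\ref{thm:main}, it
suffices to show that each player $i$ has a selfish direction. Since $s$ is
interior and $i$ is not best replying, $\nabla_i\pi_i(s)\neq0$. If some entry
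of this gradient is negative, lowering that coordinate is selfish. If one entry
is zero and another is positive, it is selfish to lower the first coordinate
and raise the second by a much smaller amount. So suppose that all entries are
positive.

The opponent $j$ is not best replying. So there is $y_j$ such that
$c:=\pi_j(s_i,y_j)>v_j$, and we can take it so close to $s_j$ that all entries
of $\nabla_i\pi_i(s_i,y_j)$ are positive. Let $b=BR_i(y_j)$. Supermodularity
and then concavity in $s_i$ give
\[
\pi_i(s_i\vee b,y_j)-\pi_i(b,y_j)\geq\pi_i(s_i,y_j)-\pi_i(s_i\wedge b,y_j)\geq0 .
\]
The best reply is unique, so $b\geq s_i$. Let $j$ deviate to $f_j^{\geq c}$ and
move to $y_j$. If $i$ is then not content, let her move to $b$, which weakly
raises $j$'s payoff. In either case we reach a plausible equilibrium in which
$j$ obtains at least $c>v_j$, a contradiction. \qed

\end{document}
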